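\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{\alph*)},leftmargin=*}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{theorem*}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lng}{\operatorname{length}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

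\title{On the cofree Hopf algebra of PI and semilocal bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, Menini and Saracco showed that the cofree Hopf algebra on a finite-dimensional bialgebra $B$ is the algebra of coinvariants of $B\otimes B$. We prove the same for every weakly finite bialgebra whose matrix algebras contain no free algebra on two generators. This includes all PI bialgebras and all weakly finite bialgebras of subexponential growth, and neither hypothesis can be omitted. Over an algebraically closed field we also prove it for semilocal bialgebras, in particular for one-sided perfect ones, under a weak finiteness condition on tensor products. In all these cases the antipode is bijective. Finally, we extend their description of the Hopf envelope from right perfect bialgebras to a class containing also the left perfect and the locally finite ones.
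\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inclusion of Hopf algebras into bialgebras over a field $\Bbbk$ has adjoints on both sides. The left adjoint sends $B$ to its \emph{Hopf envelope} $\mathrm H(B)$, constructed by Manin \cite{Manin} following Takeuchi \cite{Takeuchi}. The right adjoint sends $B$ to its \emph{cofree Hopf algebra} $\mathrm C(B)$, see \cite{Agore,Ch10}. The general constructions involve infinitely many copies of $B$. Ardizzoni, Menini and Saracco \cite{AMS} found that two copies may suffice. Their starting point is the pair of maps
\begin{gather*}
i_B\colon B\to B\oslash B=\frac{B\otimes B}{(B\otimes B)\Delta(B^+)},\qquad b\mapsto b\oslash 1,\\
p_B\colon B\boxslash B=(B\otimes B)^{\co B}\to B,\qquad x^i\otimes y_i\mapsto x^i\varepsilon(y_i),
\end{gather*}
where $B^+=\ker(\varepsilon)$ and the coaction on $B\otimes B$ is the diagonal one. They prove that
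\begin{equation}\label{eq:H}
\mathrm H(B)=B/\ker(i_B)\cong B\oslash B
\end{equation}
if $B$ is right perfect \cite[Theorem 3.9, Proposition 3.10]{AMS}, and that
\begin{equation}\label{eq:C}
\mathrm C(B)=\im(p_B)\cong B\boxslash B
\end{equation}
if $B$ is finite-dimensional, or commutative with $p_B$ injective \cite[Theorem 3.24, Proposition 3.28]{AMS}. For a right perfect $B$ they obtain $\mathrm C(B)$ by an infinite iteration \cite[Theorem 3.39]{AMS}, and they leave open whether its first step is enough.

Our first result is that \eqref{eq:C} holds in a large class defined without any chain condition.

\begin{theorem*}[\ref{thm:free}, \ref{cor:PI}]
Let $B$ be a weakly finite bialgebra such that no $\M_n(B)$ contains a free algebra on two generators. Then $\mathrm C(B)=\im(p_B)\cong B\boxslash B$, and this Hopf algebra has bijective antipode. This applies to every PI bialgebra and to every weakly finite bialgebra of subexponential growth.
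\end{theorem*}

Both hypotheses are needed: \eqref{eq:C} fails for a bialgebra of quadratic growth, and it fails for a finitely generated, residually finite-dimensional one (\S\ref{sec:ex}).

A perfect bialgebra may contain free algebras, so the question left open in \cite{AMS} calls for another method. Write $J$ for the Jacobson radical of $B$.

\begin{theorem*}[\ref{thm:semilocal}, \ref{cor:perfect}]
The same conclusion holds if $\Bbbk$ is algebraically closed, $B$ is semilocal, and $B/J\otimes\Lambda$ is weakly finite for every quotient algebra $\Lambda$ of $B$. For $B$ left or right perfect, the last condition holds as soon as $B/J\otimes B/J$ is weakly finite. If $\dim(B/J)<\infty$, the conclusion holds over any field.
\end{theorem*}

We have not been able to remove the assumptions on $\Bbbk$ and on $B/J\otimes B/J$, so the question is not settled for all right perfect bialgebras.

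We also extend \eqref{eq:H}. This part is easier, and its proof adapts the one in \cite{AMS}.

\begin{theorem*}[\ref{thm:env}]
If every $\M_n(B)$ is strongly $\pi$-regular, for instance if $B$ is left perfect, right perfect or locally finite, then $\mathrm H(B)=B/\ker(i_B)\cong B\oslash B$, and this Hopf algebra has bijective antipode.
\end{theorem*}

For a weakly finite $B$, it is known from the work of Eryashkin and Skryabin \cite{ES} that $\mathrm C(B)$ is the largest Hopf subalgebra of $B$. Chirvasitu \cite{Ch26} has recently proved the same for cocommutative $B$. The point of \eqref{eq:C} is that it computes this subalgebra by linear algebra in $B\otimes B$. In \S\ref{sec:prel} we reduce \eqref{eq:C} to the statement that a multiplicative matrix over $B$ is invertible exactly when its transpose is.

When $B$ is itself a Hopf algebra, that statement is the bijectivity of the antipode, proved by Skryabin \cite{Sk06} in the perfect case and by Sciandra \cite{Sciandra} under finite uniform dimension. In \S\ref{ssec:free} we borrow Sciandra's spaces of common denominators. In our setting they lie in a sub-bialgebra which is not yet known to have an antipode, and we show that they are subcoalgebras. In \S\ref{ssec:semilocal} we adapt to bialgebras Skryabin's proof of the projectivity of Hopf modules \cite{Sk07}. We then show that the relevant Hom spaces are finite-dimensional, for $B$ or for $B^\cop$, and conclude by comparing two exponential growth rates.

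\section{Preliminaries}\label{sec:prel}

We work over a field $\Bbbk$ and write $\Delta(b)=b_1\otimes b_2$. Elements of $R^n$ are columns, $\one$ is an identity matrix, $u^t$ is the transpose of $u$, and linear maps are applied to matrices entrywise.

A ring is \emph{weakly finite} if all one-sided invertible square matrices over it are invertible. The property passes to subrings, direct products, direct factors and opposite rings, and it lifts modulo ideals contained in the Jacobson radical. Semilocal rings and one-sided Noetherian rings are weakly finite \cite[Proposition 2.2]{Sk07}. So is the tensor product of a PI algebra with a weakly finite algebra \cite[Theorem 1]{Montgomery}, and in particular every PI algebra.

\subsection{Multiplicative matrices}

Let $B$ be a bialgebra. A matrix $u\in\M_n(B)$ is \emph{multiplicative} if $\Delta(u_{ij})=\sum_h u_{ih}\otimes u_{hj}$ and $\varepsilon(u)=\one$. Equivalently, $e_j\mapsto\sum_i e_i\otimes u_{ij}$ is a right coaction on a space with basis $e_1,\dots,e_n$. Every nonzero finite-dimensional subcoalgebra is spanned by the entries of such a matrix, so every finite subset of $B$ lies in such a span. The tensor product of the comodules with matrices $u$ and $y$ has matrix
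\begin{equation}\label{eq:odot}
u\odot y=(u_{ij}y_{ab})_{(i,a),(j,b)}=(u\otimes\one)(\one\otimes y).
\end{equation}

\begin{definition}
Let $A=A(B)$ be the span of the entries of all invertible multiplicative matrices over $B$. Let $A'=A'(B)$ be the span of the entries of all multiplicative matrices whose transpose is invertible. Invertibility is always meant over $B$.
\end{definition}

By \eqref{eq:odot}, $A$ is a sub-bialgebra. The multiplicative matrices over $B^\cop$ are the transposes of those over $B$, and a matrix is invertible over $B^\op$ if and only if its transpose is invertible over $B$. Hence passing to $B^\cop$, or to $B^\op$, interchanges $A$ and $A'$.

The following lemma rests on the block triangular argument familiar from \cite{Sk06,ES}.

\begin{lemma}\label{lem:A}
Let $B$ be a weakly finite bialgebra.
\begin{enumerate}
\item A multiplicative matrix $u$ has its entries in $A$ if and only if $u$ is invertible. It has its entries in $A'$ if and only if $u^t$ is invertible.
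\item If $u$ is multiplicative and invertible, then $(u^{-1})^t$ is multiplicative.
\item The inclusion $A\to B$ has a convolution inverse $S$, which is an algebra anti-isomorphism of $A$ onto $A'$. For multiplicative matrices $u$ over $A$ and $w$ over $A'$ one has $S(u)=u^{-1}$ and $S^{-1}(w^t)=(w^t)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $\left(\begin{smallmatrix}a&x\\0&b\end{smallmatrix}\right)$ is invertible, with $a,b$ square, then $a$ is left invertible and $b$ is right invertible, so both are invertible. Thus the finite-dimensional comodules with invertible matrix are closed under subcomodules and quotients, as well as under finite direct sums. If $V$ is such a comodule, the span $C$ of the entries of its matrix is a quotient of $V^{\dim V}$. An $n$-dimensional comodule whose matrix has entries in $A$ embeds in $C^n$ for a suitable $V$, so its matrix is invertible. The converse is the definition of $A$. For $A'$, pass to $B^\cop$.

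b) Put $u_{[1]}=(u_{ij}\otimes1)$ and $u_{[2]}=(1\otimes u_{ij})$. From $\Delta(u)=u_{[1]}u_{[2]}$ we get $\Delta(u^{-1})=u_{[2]}^{-1}u_{[1]}^{-1}$. Together with $\varepsilon(u^{-1})=\one$, this is the claim.

c) Let $C\subseteq A$ be a finite-dimensional subcoalgebra, with inclusion $\iota\colon C\to B$. A basis of $C$ identifies $\Hom_\Bbbk(C,B)$ with a space of rows, and $f\mapsto f*\iota$ with right multiplication by the matrix of the right comodule $C$. This map is bijective by a), so $\iota$ is convolution invertible. By uniqueness the inverses glue to $S\colon A\to B$, and $S(u)=u^{-1}$ for every multiplicative $u$ over $A$. Inverting \eqref{eq:odot} shows that $S$ is anti-multiplicative, and b) gives $S(A)\subseteq A'$. The same construction for $B^\cop$ gives $S'\colon A'\to A$ with $S'(w^t)=(w^t)^{-1}$. By b), $S'S(u)=u$. Hence $S'S=\id$ and, symmetrically, $SS'=\id$.
\end{proof}

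\subsection{The map \texorpdfstring{$p_B$}{pB} of a weakly finite bialgebra}

For right perfect bialgebras, the next statement should be compared with \cite[Remarks 3.25 and 3.26]{AMS}.

\begin{proposition}\label{prop:p}
Let $B$ be a weakly finite bialgebra.
\begin{enumerate}
\item The algebra map $p_B$ is injective and its image is $A$.
\item If $A=A'$, then \eqref{eq:C} holds and $\mathrm C(B)$ has bijective antipode.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $0\neq\tau\in B\boxslash B$. Choose finite-dimensional right coideals $V,W$ with $\tau\in V\otimes W$, and bases $(e_i)$, $(f_i)$ of them such that $\tau=\sum_{i\le r}e_i\otimes f_i$. Let $u,w$ be the matrices of $V,W$, cut into blocks $U_{\alpha\beta}$, $W_{\alpha\beta}$ after the first $r$ rows and columns. The coinvariance of $\tau$ gives
\[
U_{11}W_{11}^{\,t}=\one,\qquad U_{21}W_{11}^{\,t}=0.
\]
By weak finiteness $U_{11}$ and $W_{11}^{\,t}$ are invertible, whence $U_{21}=0$. So $U_{11}$ is an invertible multiplicative matrix, and $e_j=\sum_{i\le r}\varepsilon(e_i)u_{ij}\in A$ for $j\le r$. Thus $\tau=x^i\otimes y_i$ lies in $A\otimes B$, and $a=p_B(\tau)\in A$. Coinvariance also gives $x^i_1\otimes x^i_2y_i=a\otimes1$. Applying $x\otimes y\mapsto x_1\otimes S(x_2)y$ we find $\tau=a_1\otimes S(a_2)$, so $p_B$ is injective.

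Conversely, let $u$ be multiplicative and invertible, and put $v=(u^{-1})^t$. Since $uv^t=\one$, the tensor $\sum_h u_{ih}\otimes v_{jh}$ is coinvariant, and $p_B$ maps it to $u_{ij}$.

b) By Lemma \ref{lem:A}, $S$ is a bijective antipode for $A$. All multiplicative matrices over a Hopf algebra $H$ are invertible, so every bialgebra map $H\to B$ has image in $A$. This is the universal property of $\mathrm C(B)$.
\end{proof}

Since $A$ is a subcoalgebra, it coincides with $K(B)=\{b\mid\Delta(b)\in\im(p_B)\otimes B\}$, the first step of the iteration in \cite{AMS}. So for weakly finite $B$ the equality $\mathrm C(B)=K(B)$ is the same as \eqref{eq:C}.

\section{Cofree and free constructions in infinite dimension}

\subsection{Bialgebras without free subalgebras}\label{ssec:free}

A nonzero algebra $R$ satisfies the \emph{right strong rank condition} if no map of right modules $R^{m+1}\to R^m$ is injective. The left condition is defined symmetrically. We recall a standard argument, which goes back to Jategaonkar.

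\begin{lemma}\label{lem:src}
If no $\M_m(R)$ contains a free algebra on two generators, then $R$ satisfies both strong rank conditions.
\end{lemma}

\begin{proof}
By symmetry we treat the right condition only. An embedding $R^{m+1}\to R^m$ yields, by iteration, an embedding $R^{3m}\to R^m$. So there are $x,y,z\in\M_m(R)$ such that $xa+yb+zc=0$ forces $a=b=c=0$. Let $f=\lambda+Xf'+Yf''\in\Bbbk\langle X,Y\rangle$ satisfy $f(x,y)z=0$. Then $\lambda=0$ and $f'(x,y)z=f''(x,y)z=0$, so $f=0$ by induction on the degree. Hence $x,y$ generate a free algebra.
\end{proof}

The next lemma is modelled on \cite[Proposition 3.2]{Sciandra}.

\begin{lemma}\label{lem:den}
Let $B$ be weakly finite and let $A$ satisfy the right strong rank condition. For a multiplicative matrix $w\in\M_n(A')$, the space
\[
D=\{b\in A\mid w_{ij}b\in A\text{ for all }i,j\}
\]
is a nonzero right coideal, and $DB=B$.
\end{lemma}

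\begin{proof}
The matrix $z=(w^t)^{-1}$ lies in $\M_n(A)$ by Lemma \ref{lem:A}. The right $A$-linear map
\[
\M_n(A)\oplus A\to\M_n(A),\qquad (x,b)\mapsto zx-b\one,
\]
has a nonzero element $(x,b)$ in its kernel. Then $x=w^tb$, so $0\ne b\in D$. For every $b\in D$,
\[
w_{ih}b_1\otimes b_2=\sum_j(1\otimes z_{hj})\Delta(w_{ij}b)\in A\otimes A,
\]
which means that $\Delta(b)\in D\otimes A$. Being a nonzero right coideal, $D$ contains some $b$ with $\varepsilon(b)=1$, and then $1=b_1S(b_2)\in DB$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $B$ be a weakly finite bialgebra. Assume that no $\M_n(B)$ contains a free algebra on two generators or, more generally, that $B\boxslash B$ satisfies both strong rank conditions. Then $\mathrm C(B)=\im(p_B)\cong B\boxslash B$, and $\mathrm C(B)$ has bijective antipode.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:p} and Lemma \ref{lem:src}, $A\cong B\boxslash B$ satisfies both strong rank conditions. So does $A'$, which is anti-isomorphic to $A$. These conditions are therefore shared by $B^\cop$, and it suffices to prove that $A'\subseteq A$. Fix a multiplicative matrix $w\in\M_n(A')$. We have to show that it is invertible.

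We first claim that
\begin{equation}\label{eq:reg}
x\in A^n,\quad wx=0\quad\Longrightarrow\quad x=0.
\end{equation}
The corresponding implication for $x\in(A')^n$ holds because $S^{-1}$ turns $wx=0$ into $S^{-1}(x^t)\,(w^t)^{-1}=0$. Now let $x\in A^n$ with $wx=0$. The entries of $x$ lie in the span of the entries of a multiplicative matrix over $A$. Lemma \ref{lem:den}, applied to $B^\cop$, thus provides a subspace $D'\subseteq A'$ with $xD'\subseteq(A')^n$ and $D'B=B$. For $d\in D'$ we have $w(xd)=0$, so $xd=0$ by the previous case. Hence $x=0$, which proves \eqref{eq:reg}.

Let $D$ be the space attached to $w$ in Lemma \ref{lem:den}. Take $b\in D$ and a linear form $\varphi$ on $B$ vanishing on $A$. For all $i,j$,
\[
0=(\id\otimes\varphi)\Delta(w_{ij}b)=\sum_h w_{ih}\,b_1\varphi(w_{hj}b_2).
\]
The elements $b_1\varphi(w_{hj}b_2)$ belong to $A$, so they vanish by \eqref{eq:reg}. As $\varphi$ is arbitrary, $b_1\otimes w_{hj}b_2\in A\otimes A$, that is, $\Delta(b)\in A\otimes D$.

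Thus $D$ is a nonzero subcoalgebra, and it contains the entries of some multiplicative matrix $y$. Both $y$ and $w\odot y$ have entries in $A$, so both are invertible by Lemma \ref{lem:A}. By \eqref{eq:odot}, $w\otimes\one$ is invertible, and hence so is $w$.
\end{proof}

\begin{corollary}\label{cor:PI}
The conclusion of Theorem \ref{thm:free} holds in each of the following cases.
\begin{enumerate}
\item $B$ satisfies a polynomial identity.
\item $B$ is weakly finite and its finitely generated subalgebras have subexponential growth. For example, $B$ is locally finite, or one-sided Noetherian of finite Gelfand--Kirillov dimension.
\item $B$ is left or right perfect and no $\M_n(B/J)$ contains a free algebra on two generators.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $B$ is weakly finite. In a), every $\M_n(B)$ is PI \cite{Regev}. In b), the finitely generated subalgebras of $\M_n(B)$ have subexponential growth. In c), $\M_n(J)$ is the radical of a one-sided perfect ring, hence nil, so a free subalgebra of $\M_n(B)$ would embed in $\M_n(B/J)$.
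\end{proof}

\subsection{The semilocal case}\label{ssec:semilocal}

Up to and including Theorem \ref{thm:semilocal}, $B$ is a semilocal bialgebra such that
\begin{equation}\tag{W}\label{eq:W}
B/J\otimes\Lambda\ \text{ is weakly finite for every quotient algebra $\Lambda$ of $B$.}
\end{equation}
These assumptions pass to $B^\op$ and to $B^\cop$.

By Zorn's lemma, choose $I$ maximal among the proper ideals with $\Delta(I)\subseteq I\otimes B$. Then $R=B/I$ is a right $B$-comodule algebra in which no nonzero proper ideal is a subcomodule. A \emph{Hopf module} will be an object of $\mathfrak M^B_R$, that is, a right $R$-module $M$ with a right $B$-coaction $\rho$ such that $\rho(mx)=\rho(m)\rho(x)$. Unadorned $\Hom$ refers to this category, so $\Hom(R,R)\cong R^{\co B}$.

For a maximal ideal $P$ of $R$, the simple Artinian ring $R/P$ is a direct factor of $B/J$. Fix a common multiple $\ell\ge 1$ of the lengths of these finitely many rings. For a finitely generated $R$-module $M$ put
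\[
r_P(M)=\lng(M/MP)/\lng(R/P)\in\tfrac1\ell\mathbb N.
\]
By Nakayama's lemma, $M$ can be generated by $s$ elements if $r_P(M)\le s$ for all $P$. In particular $M=0$ if all $r_P(M)$ vanish.

\begin{definition}
A Hopf module $M$ is \emph{full} if it is finitely generated over $R$ and $\rho(M)$ generates $M\otimes B$ as a right $R\otimes B$-module.
\end{definition}

Clearly $R$ is full, and quotients and finite direct sums of full modules are full. Over a Hopf algebra the second requirement is automatic. Once it is imposed, the argument behind \cite[Theorem 3.5]{Sk07} applies and gives the first part of the next lemma.

\begin{lemma}\label{lem:full}
If $M$ is full, then $M^\ell$ is a free $R$-module and every Hopf submodule of $M$ is full.
\end{lemma}

\begin{proof}
Put $L=M^\ell$ and choose $P$ for which the integer $s=r_P(L)$ is largest. Then $L$ has generators $m_1,\dots,m_s$, and by comparing lengths their classes form a basis of $L/LP$ over $R/P$. Write
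\[
\rho(m_j)=\sum_i(m_i\otimes1)c_{ij},\qquad c\in\M_s(R\otimes B).
\]
As $L$ is full, the $\rho(m_j)$ generate $L\otimes B$. So the image $\bar c$ of $c$ in $\M_s(R/P\otimes B)$ is right invertible, hence invertible by \eqref{eq:W}.

The map $\bar\rho\colon R\to R/P\otimes B$ induced by $\rho$ is a map of comodule algebras, so it is injective by the choice of $I$. A relation $\sum_jm_jx_j=0$ gives $\bar c\,\bar\rho(x)=0$, whence $x=0$. Thus $L$ is free on $m_1,\dots,m_s$, and $c$ is right invertible.

Coassociativity now yields
\[
(\bar c\otimes1)\cdot(\bar\rho\otimes\id)(c)=(\id\otimes\Delta)(\bar c)\qquad\text{in }\M_s(R/P\otimes B\otimes B).
\]
So the image of $c$ under the injective map $\bar\rho\otimes\id$ is invertible. Hence $c$ can be cancelled on the left and, being right invertible, it is invertible. This means that the natural map
\[
\theta_M\colon M\otimes_R(R\otimes B)\to M\otimes B,\qquad m\otimes z\mapsto\rho(m)z,
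\]
is bijective for $L$, and therefore for $M$. Here $R$ acts on $R\otimes B$ from the left through $\rho$.

Let $N\subseteq M$ be a Hopf submodule. Since $M/N$ is full, it is projective over $R$, so $0\to N\to M\to M/N\to0$ splits over $R$. Therefore $N$ is finitely generated, and $\theta_N$ is bijective because $\theta_M$ and $\theta_{M/N}$ are. So $N$ is full.
\end{proof}

For a full $M$, the number $r(M)=r_P(M)$ is thus independent of $P$. It is additive on short exact sequences of full modules, and it is at least $1/\ell$ if $M\neq 0$. Consequently
\begin{equation}\label{eq:length}
\text{a full Hopf module $M$ has length at most $\ell\, r(M)$ in $\mathfrak M^B_R$.}
\end{equation}

\begin{lemma}\label{lem:sub}
Every simple Hopf submodule $X$ of $R$ is a quotient of $R$ in $\mathfrak M^B_R$.
\end{lemma}

\begin{proof}
The preimage of $X$ in $B$ is a right coideal. It contains a finite-dimensional right coideal with nonzero image in $R$, say with basis $y_1,\dots,y_n$ and matrix $w$. Put $N=wR^n\subseteq R^n$, and let $w_{[1]},w_{[2]}\in\M_n(R\otimes B)$ be the images of $(w_{ij}\otimes1)$ and $(1\otimes w_{ij})$. We have $\rho(wx)=w_{[1]}w_{[2]}\rho(x)$, so $N$ is a Hopf submodule of $R^n$. Since $y_j=\sum_i\varepsilon(y_i)w_{ij}$, the morphism $(x_i)\mapsto\sum_i\varepsilon(y_i)x_i$ maps $N$ onto $X$. As $X$ is simple, it suffices to show that $N$ is a quotient of a direct sum of copies of $R$.

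By Lemma \ref{lem:full}, $N$ is full, which says that $w_{[1]}w_{[2]}(R\otimes B)^n=w_{[1]}(R\otimes B)^n$. Fix $P$ and pass to the quotient algebra $\Gamma=R/P\otimes R$. Multiplication by $w_{[1]}$ gives a surjection of right $\Gamma$-modules
\[
R/P\otimes N=w_{[2]}\Gamma^n\longrightarrow w_{[1]}\Gamma^n\cong N/NP\otimes R,
\]
where the isomorphism holds because $N$ is a direct summand of $R^n$. The $\ell$-fold direct sums of source and target are both free of rank $\ell\,r(N)$. Since $\Gamma$ is weakly finite by \eqref{eq:W}, the surjection is bijective. Hence
\[
\Gamma^n=\ker(w_{[1]})\oplus(R/P\otimes N).
\]
Regard $\Gamma^n=(R/P)^n\otimes R$ as a Hopf module through its second tensor factor, so that it is a direct sum of copies of $R$. Both summands are Hopf submodules, because $w_{[1]}$ acts on the first factor only. So $R/P\otimes N$ is a quotient of $\Gamma^n$, and so is $N$.
\end{proof}

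\begin{proposition}\label{prop:gap}
If $R^{\co B}$ is finite-dimensional, then $A=A'$.
\end{proposition}

\begin{proof}
For $B^\op$ we may use the same ideal $I$, and the coinvariants do not change. So it suffices to prove that $A'=S(A)$ is contained in $A$. Let $u\in\M_n(B)$ be multiplicative and invertible, and suppose that $v=(u^{-1})^t$ is not invertible. By weak finiteness, $vB^n\ne B^n$.

Let $V$ and $W$ be the comodules with matrices $u$ and $v$ in bases $(e_i)$ and $(f_i)$. For a Hopf module $M$, the spaces $V\otimes M$ and $W\otimes M$ are Hopf modules, with the diagonal coaction and with $R$ acting on $M$. Under the identification $W\otimes M\otimes B\cong M\otimes B^n$, the submodule generated by $\rho(W\otimes M)$ lies in $M\otimes vB^n$. Therefore
\begin{equation}\label{eq:notfull}
W\otimes M\text{ is not full if }M\ne0 .
\end{equation}

The identities $uv^t=\one=v^tu$ say that the maps
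\[
\Bbbk\to V\otimes W,\quad 1\mapsto\textstyle\sum_ie_i\otimes f_i,\qquad\qquad W\otimes V\to\Bbbk,\quad f_i\otimes e_j\mapsto\delta_{ij},
\]
are colinear. They induce a bijection $\Hom(W\otimes M,R)\cong\Hom(M,V\otimes R)$. Moreover $e_j\otimes x\mapsto(u_{ij}x)_i$ is an isomorphism of Hopf modules $V\otimes R\to R^n$. Writing $d(M)=\dim\Hom(M,R)$, we obtain
\[
d(W\otimes M)=n\,d(M),\qquad 0<d(R)<\infty .
\]
Put $M_0=R$, and let $M_{j+1}$ be the quotient of $W\otimes M_j$ by the intersection of the kernels of all its morphisms to $R$. Then
\begin{equation}\label{eq:lower}
d(M_j)=n^jd(R).
\end{equation}
As this number is finite, $M_j$ embeds in a finite direct sum of copies of $R$. So $M_j$ is full, and its composition factors occur among those of $R$. In particular they have $r\le1$.

We claim that $r(M_{j+1})\le(n-1/\ell)\,r(M_j)$. A composition series of $M_j$ with factors $X_i$ induces a filtration of $M_{j+1}$ whose factors $Y_i$ are quotients of $W\otimes X_i$. Each $Y_i$ is full by Lemma \ref{lem:full}, so $W\otimes X_i\to Y_i$ has nonzero kernel by \eqref{eq:notfull}. Since $Y_i$ is projective over $R$, this kernel is a direct summand of the $R$-module $W\otimes X_i\cong X_i^n$, and it has $r_P\ge1/\ell$ for some $P$. Hence
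\[
r(Y_i)\le n\,r(X_i)-1/\ell\le(n-1/\ell)\,r(X_i).
\]
Summing over $i$ proves the claim.

Finally, $d(X)\le d(R)$ for every simple Hopf module $X$. Indeed, if $d(X)\neq0$ then $X$ embeds in $R$, so it is a quotient of $R$ by Lemma \ref{lem:sub}. With \eqref{eq:length} and the claim, this gives
\[
d(M_j)\le\ell\,r(M_j)\,d(R)\le\ell\,(n-1/\ell)^j\,d(R),
\]
which contradicts \eqref{eq:lower} for large $j$.
\end{proof}

The hypothesis of Proposition \ref{prop:gap} will be obtained by considering $B$ and $B^\cop$ together. As in Sweedler's study of local tensor products \cite{Sweedler}, we use that $\Bbbk(s)\otimes\Bbbk(t)$ has many non-units.

\begin{lemma}\label{lem:side}
Let $\Bbbk$ be algebraically closed. Let $X$ be a simple quotient of $B$ in $\mathfrak M^B_B$, and let $X'$ be a simple quotient of $B^\cop$ in $\mathfrak M^{B^\cop}_{B^\cop}$. Then $\End(X)=\Bbbk$ or $\End(X')=\Bbbk$, endomorphisms being taken in these categories.
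\end{lemma}

\begin{proof}
Otherwise these two division algebras contain elements $f$ and $f'$ which are transcendental over $\Bbbk$. The element $z=\bar1\otimes\bar1$ generates $X\otimes X'$ as a right $B\otimes B$-module, and $g=f\otimes\id-\id\otimes f'$ is an endomorphism of this module.

Consider the cyclic right $B$-module $Z=z\Delta(B)$. If $f(\bar1)=\bar b$, then $\bar b$ is coinvariant, so
\[
(f\otimes\id)(z)=\bar b\otimes\bar1=\overline{b_1}\otimes\overline{b_2}=z\Delta(b)\in Z.
\]
Symmetrically $(\id\otimes f')(z)\in Z$. Hence $g(Z)\subseteq Z$.

The module $Z/ZJ$ has finite length, and the eigenspaces of $g$ on it are independent submodules. As $\Bbbk$ is infinite, there is $\lambda\in\Bbbk$ such that $g-\lambda$ is injective, hence bijective, on $Z/ZJ$. By Nakayama's lemma $(g-\lambda)(Z)=Z$. The image of $g-\lambda$ then contains $z$, so $g-\lambda$ is surjective on $X\otimes X'$.

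Now $X\otimes X'$ is a nonzero free module over $\Bbbk(f)\otimes\Bbbk(f')$, so $g-\lambda$ must be a unit of this ring. But it is killed by the algebra map to $\Bbbk(t)$ given by $f\mapsto t+\lambda$ and $f'\mapsto t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:semilocal}
Let $B$ be a semilocal bialgebra over an algebraically closed field, satisfying \eqref{eq:W}. Then $A=A'$. Consequently $\mathrm C(B)=\im(p_B)\cong B\boxslash B$, and $\mathrm C(B)$ has bijective antipode.
\end{theorem}

\begin{proof}
To prove $A=A'$ we may replace $B$ by $B^\cop$. By Lemma \ref{lem:side} we may therefore assume that $\End(X)=\Bbbk$ for every simple quotient $X$ of $B$ in $\mathfrak M^B_B$. Choose $R$ as above.

If $X$ is simple in $\mathfrak M^B_R$ and $\Hom(X,R)\ne0$, then $X$ is such a quotient by Lemma \ref{lem:sub}. So $\dim\Hom(X,R)$ is the multiplicity of $X$ in the socle of $R$ in $\mathfrak M^B_R$, which is at most $\ell$ by \eqref{eq:length}. Since $R$ has at most $\ell$ composition factors, $\dim R^{\co B}=\dim\Hom(R,R)\le\ell^2$. Now apply Propositions \ref{prop:gap} and \ref{prop:p}.
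\end{proof}

\begin{corollary}\label{cor:perfect}
Let $B$ be a bialgebra. Then \eqref{eq:C} holds and $\mathrm C(B)$ has bijective antipode in each of the following cases.
\begin{enumerate}
\item $\Bbbk$ is algebraically closed, $B$ is left or right perfect, and $B/J\otimes B/J$ is weakly finite.
\item $\Bbbk$ is algebraically closed, $B$ is semilocal, and $B/J$ is PI.
\item $\Bbbk$ is arbitrary and $\dim(B/J)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) The radical $J$ is T-nilpotent on one side, hence locally nilpotent by K\"onig's lemma. Let $J'$ be its image in a quotient $\Lambda$ of $B$. The ideal $B/J\otimes J'$ of $B/J\otimes\Lambda$ is locally nilpotent, so it lies in the Jacobson radical. The quotient by it is a direct factor of $B/J\otimes B/J$. Thus \eqref{eq:W} holds.

b) Here \eqref{eq:W} holds because $B/J$ is PI and every nonzero $\Lambda$ is semilocal.

c) Let $\overline\Bbbk$ be an algebraic closure. The ideal $J\otimes\overline\Bbbk$ lies in the radical of $B\otimes\overline\Bbbk$ \cite[\S5]{Lam}, so this bialgebra is as in b). By Theorem \ref{thm:semilocal} and Lemma \ref{lem:A}, a multiplicative matrix over it is invertible if and only if its transpose is. Extension of scalars does not affect invertibility, so $A=A'$ for $B$, and Proposition \ref{prop:p} applies.
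\end{proof}

\subsection{The Hopf envelope}

A ring is \emph{strongly $\pi$-regular} if for each element $x$ there are $m\in\mathbb N$ and an element $\sigma$ with $x^m=\sigma x^{m+1}$. By Dischinger's theorem \cite{Dischinger} this condition is left-right symmetric. It therefore holds in every one-sided perfect ring, by the descending chain condition on principal one-sided ideals. It also holds in every locally finite algebra. Both classes are closed under forming matrix rings.

Recall from \cite[Proposition 2.2, Remark 2.7]{AMS} that $B\oslash B$ is a left $B\otimes B$-module and a coalgebra, and that $i_B$ is a coalgebra map. A bialgebra map $f$ from $B$ to a Hopf algebra $H$ factors as $f=\hat f\circ i_B$, where $\hat f(x\oslash y)=f(x)S_Hf(y)$.

\begin{theorem}\label{thm:env}
Let $B$ be a bialgebra such that every $\M_n(B)$ is strongly $\pi$-regular. Then $\mathrm H(B)=B/\ker(i_B)\cong B\oslash B$, and $\mathrm H(B)$ has bijective antipode.
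\end{theorem}

\begin{proof}
Let $B$ act on $T=B\oslash B$ through the first factor, so that $\M_n(B)$ acts on $T^n$, and put $T_0=1\oslash B$. Let $u\in\M_n(B)$ be multiplicative, with $u^m=\sigma u^{m+1}$. The relations
\begin{equation}\label{eq:rel}
\sum_h u_{ih}\oslash bu_{hj}=\delta_{ij}\,(1\oslash b)\qquad(b\in B)
\end{equation}
show that $T_0^n\subseteq uT_0^n$, whence $T_0^n\subseteq u^mT_0^n$. So $\sigma u$ acts as the identity on $T_0^n$. Applying it to the column $(1\oslash u_{hj})_h$ and using \eqref{eq:rel}, we get
\begin{equation}\label{eq:sigma}
1\oslash u_{ij}=\sigma_{ij}\oslash1 .
\end{equation}
Since $T=BT_0$, it follows that $i_B$ is surjective.

The same is true for $B^\cop$, which after a flip means that $T=T_0$. As the actions of the two factors commute, $\ker(i_B)$ is then the annihilator of $T$. So it is an ideal as well as a coideal. Let $q\colon B\to Q=B/\ker(i_B)$ be the quotient bialgebra map.

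The rings $\M_n(Q)$ are strongly $\pi$-regular, and $xy=1$ together with $x^m=x'x^{m+1}$ implies $x'x=1$. So $Q$ is weakly finite. By \eqref{eq:rel} and \eqref{eq:sigma}, $q(u)q(\sigma)=\one$. Hence $A(Q)=Q$, and by Lemma \ref{lem:A} $Q$ has an injective antipode, which maps $q(u)$ to $q(\sigma)$. It is surjective by \eqref{eq:sigma}, because $T=T_0$. Finally, every bialgebra map from $B$ to a Hopf algebra vanishes on $\ker(i_B)$, so $Q=\mathrm H(B)$.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples show that neither hypothesis of Theorem \ref{thm:free} can be omitted.

\begin{example}
The monoid bialgebra $B$ of $\langle a,b\mid ab=1\rangle$ has basis $\{b^ia^j\}$. It has quadratic growth, so no $\M_n(B)$ contains a free algebra on two generators. It is not weakly finite, and by \cite[Lemma 4.5, Example 4.13]{AMS} one has $\im(p_B)=\Bbbk[a]$, whereas $\mathrm C(B)=\Bbbk$.
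\end{example}

\begin{example}
Let $F$ be the free algebra on the entries of two $2\times2$ matrices $u,v$, with the bialgebra structure making both multiplicative. In terms of matrix units, define $\pi\colon F\to\M_2(\Bbbk)$ by
\[
\pi(u_{ij})=E_{ji},\qquad\pi(v_{ij})=E_{ij}.
\]
Then $\pi(v^t)$ is the inverse of $U=\pi(u)$, while $\pi(v)$ has rank one as an element of $\M_4(\Bbbk)$.

Let $\pi_m\colon F\to\M_2(\Bbbk)^{\otimes m}$ be the $m$-th tensor power of this representation, with $\pi_0=\varepsilon$. Since $(\pi_m\otimes\pi_{m'})\Delta=\pi_{m+m'}$, the intersection $N$ of the kernels of the $\pi_m$ is a bi-ideal. The bialgebra $B=F/N$ is finitely generated and embeds in a product of matrix algebras, so it is weakly finite.

Writing $U_{[i]}$ for the copy of $U$ with entries in the $i$-th tensor factor, we have
\[
\pi_m(u)=U_{[1]}\cdots U_{[m]},\qquad \pi_m(v^t)=U_{[m]}^{-1}\cdots U_{[1]}^{-1}.
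\]
So $u^{-1}=v^t$ over $B$, and the entries of $u$ lie in $A=\im(p_B)$. If $A$ were a Hopf algebra, it would contain the entries of $v$, and $v$ would be invertible. This is impossible because $\pi(v)$ is singular. Hence $\mathrm C(B)\ne\im(p_B)$.
\end{example}

The last example shows that Corollary \ref{cor:PI}\,a) has no analogue for the Hopf envelope, not even for the identification with $B\oslash B$ that holds in the commutative case \cite[Theorem 3.16]{AMS}.

\begin{example}
The monoid $\langle a,x\mid a^2=1,\ xa=x\rangle$ consists of the distinct elements $x^i$ and $ax^i$ with $i\in\mathbb N$, and it is right cancellative. Its monoid bialgebra $B$ is free of rank two as a right $\Bbbk[x]$-module, so it embeds in $\M_2(\Bbbk[x])$ and is PI. By \cite[Proposition 4.9]{AMS}, $i_B$ is injective. On the other hand, the canonical map $\eta\colon B\to\mathrm H(B)$ sends $a$ to $1$, because $\eta(x)$ is invertible. Since $\eta=\hat\eta\circ i_B$, the map $\hat\eta\colon B\oslash B\to\mathrm H(B)$ is not injective.
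\end{example}

\end{document}
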